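\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Mob}{\text{\rm M\"ob}}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}

\begin{document}
\title{Conformal weldings and replica wormholes at finite replica number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{conformal welding, replica wormhole, replica symmetry, Schwarzian action, Loewner energy}

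\begin{abstract}
The replica wormhole of a single interval in Jackiw--Teitelboim gravity coupled to a conformal field theory is governed by a nonlocal equation for a diffeomorphism of the circle, which enters through its conformal welding. Solutions have so far been found perturbatively or numerically. We prove that a smooth solution exists for every coupling, every interval and every real replica number $n>0$ other than $\frac12,\frac13,\ldots$. For integer $n$, we prove that every minimizer of the action on the $n$-sheeted geometry is replica symmetric. As $n\downarrow1$, the minimizers converge to the quantum extremal surface.
\end{abstract}
\maketitle

\section{Introduction}

Let $e^{i\tau}\mapsto e^{i\theta(\tau)}$ be an orientation preserving diffeomorphism of the unit circle and let $B=e^b>1$. Conformal welding provides conformal maps $f$ and $F$, from the unit disc $\D$ and its exterior $\D^*$ onto the two sides of a Jordan curve, such that
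\[
f(e^{i\theta(\tau)})=F(e^{i\tau}),\qquad f(0)=0,\qquad F(B)=\infty .
\]
Given a coupling $\kappa>0$ and a replica number $n>0$, the replica wormhole problem asks for $\theta$ satisfying
\begin{equation}\label{eq}
\frac{d}{d\tau}\bigl\{e^{i\theta(\tau)/n},\tau\bigr\}=-2\kappa\,\im\bigl\{F(e^{i\tau})^{1/n},\tau\bigr\},
\end{equation}
where $\{z,\tau\}=(z''/z')'-\frac12(z''/z')^2$. This is equation (2) of \cite{M}, in the gauge where the conical point of the disc is the origin.

The equation is due to Almheiri, Hartman, Maldacena, Shaghoulian and Tajdini. Their paper \cite{AHMST}, together with \cite{PSSY}, derived the island formula for the entropy of Hawking radiation from saddle points of the gravitational path integral. In \eqref{eq}, the disc is a Euclidean black hole, its exterior is a heat bath, and $B$ is the endpoint of an interval in the bath. Two points were left open in \cite{AHMST}. The first is the existence of the saddle at finite $n$: the equation was solved there only in the limits $n\to1$ and $\kappa\to0$. The second is replica symmetry. For integer $n$ the path integral is taken over an $n$-sheeted geometry, and \eqref{eq} is obtained by assuming, as in \cite{LM}, that the saddle is invariant under cyclic permutation of the sheets.

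Mirbabayi \cite{M} constructed solutions numerically for $1<n\leq2$ and described further perturbative regimes. Evaporating black holes were treated in \cite{GHT}. Later work at finite $n$ \cite{HKP,AT} relies on expansions of the welding maps, and \cite[Section 3.5]{HKP} identifies the welding as the obstacle to a general solution. Saddles with fewer than one replica were studied in related models in \cite{CEFH}. We know of no earlier proof of existence at general $n$ and $\kappa$, or of replica symmetry, in this model.

In this paper we settle both points for the single interval, with no restriction on $\kappa$ or $B$. For every real $n>1$, we prove that the action has a minimizer and that each minimizer is a smooth solution of \eqref{eq} (Theorem \ref{exist}). For integer $n$, we minimize over all boundary diffeomorphisms of the $n$-sheeted geometry and prove that every minimizer is replica symmetric (Theorem \ref{sym}). For $n<1$ we use a fixed point argument, and obtain a smooth solution whenever $1/n$ is not an integer (Theorem \ref{small}). Finally, the island formula is recovered as a limit of the minimizers (Theorem \ref{limit}).

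The main tool is a formula for the matter action in which the welding maps do not appear. It is the minimum of a local functional over pairs of metrics on two discs whose boundary lengths are matched by the diffeomorphism. Without conical points this minimum is the Loewner energy \cite{W}, which is the universal Liouville action of Takhtajan and Teo \cite{TT} divided by $\pi$. In that case the formula is a form of the welding identity of Viklund and Wang \cite{VW}. Locality lets us cut a minimizer in two and reflect the halves. Such reflections were used in the calculus of variations by Lopes \cite{L}, and for gravitational saddles by Colafranceschi, Marolf and Wang \cite{CMW}.

The sections are arranged as follows. Section 2 collects facts about weldings and the Schwarzian action, and Section 3 gives the minimum formula. Section 4 solves \eqref{eq} for $n>1$, Section 5 proves replica symmetry, and Section 6 treats $n<1$. In Section 7 we pass to the limit $n\to1$ and say what remains open. The Appendix computes the action of M\"obius transformations.

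\section{Conformal weldings and the Schwarzian action}

We put $\alpha=1/n$. Integrals without limits are over a period $2\pi$, and $\langle\cdot\rangle$ denotes the mean. We write $H^k$ for the Sobolev space of real periodic functions and $\dot H^k$ for its subspace of mean zero.

Let $\G$ be the group of $C^1$ maps $\theta:\R\to\R$ with
\[
\theta(\tau+2\pi)=\theta(\tau)+2\pi,\qquad\theta'>0,\qquad\vp:=\log\theta'\in H^1 .
\]
Let $\Mob\subset\G$ consist of the lifts of automorphisms of $\D$. A subset of $\G$ is called \emph{bounded} if $\theta(0)$ and $\|\vp'\|_2$ are bounded on it. Since $\vp$ has a zero, it is then bounded in $H^1$. Hence a bounded sequence has a subsequence converging in $C^1$ to an element of $\G$, with $\vp$ converging weakly in $H^1$.

For smooth $\gamma\in\G$ there are conformal maps $f$ on $\D$ and $g$ on $\D^*$, onto the two sides of a smooth Jordan curve, with
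\[
f(e^{i\gamma(\sigma)})=g(e^{i\sigma}),\qquad f(0)=0,\qquad g(\infty)=\infty .
\]
They are unique up to a common factor and extend to diffeomorphisms of the closed discs \cite{K}. Set
\[
K(\gamma)=\log|g'(\infty)/f'(0)| .
\]
If $\gamma_j\to\gamma$ in $C^1$, all maps being smooth, then $K(\gamma_j)\to K(\gamma)$. Indeed, the Beltrami coefficients of the extensions $\rho e^{i\sigma}\mapsto\rho e^{i\gamma_j(\sigma)}$ converge uniformly, so the normalized welding maps converge \cite{AB}.

For $\theta\in\G$ define the distribution $q$ and the Schwarzian action $S_\alpha$ by
\begin{align}
q&=\{e^{i\alpha\theta},\tau\}=\vp''-\tfrac12\vp'^2+\tfrac12\alpha^2\theta'^2,\label{q}\\
S_\alpha(\theta)&=\int(1-2q)=\int(\vp'^2-\alpha^2\theta'^2+1).\nonumber
\end{align}
Then $S_1(\mu\circ\theta)=S_1(\theta)$ for $\mu\in\Mob$. If $q\in L^2$, then \eqref{q} gives $\vp''\in L^1$, so $\vp'$ is bounded and $\vp\in H^2$. In this case
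\begin{equation}\label{hill}
y=\theta'^{-1/2}e^{i\alpha\theta/2}\quad\text{satisfies}\quad y''+\tfrac12qy=0,\quad\im(\bar yy')=\tfrac12\alpha .
\end{equation}
We use the following consequence of Sturm's theory. If a real solution of \eqref{hill} has no zero in an open interval, then
\begin{equation}\label{sturm}
\int\bigl(\eta'^2-\tfrac12q\eta^2\bigr)\geq0
\end{equation}
over that interval, for every Lipschitz function $\eta$ vanishing at its ends. The first part of the next lemma is well known.

\begin{lemma}\label{schw}
I. $S_1\geq0$ on $\G$.

II. If $\theta$ fixes $0$, $2\pi/3$ and $4\pi/3$, then $\int\vp'^2\leq9S_1(\theta)+18\pi$.
\end{lemma}

\begin{proof}
For I, we may assume by density that $\theta$ is smooth. With $\alpha=1$, the solution $\theta'^{-1/2}\sin\frac12(\theta-\theta(t))$ is positive on $(t,t+2\pi)$. Apply \eqref{sturm} to $\eta=\sin\frac12(\tau-t)$ and average over $t$. This gives $\int q\leq\pi$.

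For II, let $w=\sqrt{\theta'}\circ\theta^{-1}$. Then $\int\vp'^2=4\int w'^2$ and $\int\theta'^2=\int w^2$. The mean of $w^{-2}$ over each of the three arcs between the fixed points is $1$, so $w=1$ somewhere in each arc. These points cut the circle into arcs of length at most $4\pi/3$. Wirtinger's inequality gives $\int(w-1)^2\leq\frac{16}9\int w'^2$, and hence $\int w^2\leq\frac{32}9\int w'^2+4\pi$. Thus $S_1\geq\frac49\int w'^2-2\pi$.
\end{proof}

\section{The Loewner energy as a minimum}

For $u\in H^1(\D)$ let $D(u)=\iint_\D|\nabla u|^2$. The trace of $u$, as a function of the angle, is also denoted by $u$. A pair $u,v\in H^1(\D)$ is \emph{admissible} for $\gamma\in\G$ if the traces satisfy
\[
u\circ\gamma+\log\gamma'=v .
\]
Define
\[
J_\alpha(u,v)=\frac1\pi\Bigl(D(u)+D(v)+2\alpha\int(u-v)\Bigr),\qquad L_\alpha(\gamma)=\inf J_\alpha(u,v),
\]
the infimum being over admissible pairs.

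\subsection{The minimizing pair}
Let $\Hi$ be the conjugate function operator and $N=\pa\Hi$. Thus $Nu$ is the outer normal derivative of the harmonic extension of $u$, whose Dirichlet integral is $\int uNu$. Put
\[
\Hi_\gamma\xi=\bigl(\Hi(\xi\circ\gamma^{-1})\bigr)\circ\gamma,\qquad N_\gamma\xi=\pa\Hi_\gamma\xi=\gamma'\cdot\bigl(N(\xi\circ\gamma^{-1})\bigr)\circ\gamma .
\]

\begin{lemma}\label{op}
If $\log\gamma'\in H^k$ with $k\geq1$, then $N+N_\gamma:\dot H^k\to\dot H^{k-1}$ is an isomorphism. If a bounded sequence $\gamma_j\in\G$ converges to $\gamma$ in $C^1$, then $N_{\gamma_j}\to N_\gamma$ in the norm of operators from $H^1$ to $L^2$.
\end{lemma}

\begin{proof}
The operator $\E=\Hi_\gamma-\Hi$ has the kernel
\[
\frac1{2\pi}\Bigl(\gamma'(t)\cot\frac{\gamma(s)-\gamma(t)}2-\cot\frac{s-t}2\Bigr).
\]
Since $\gamma'$ is H\"older continuous of exponent $\frac12$, the kernel is $O(|s-t|^{-1/2})$, uniformly on bounded subsets of $\G$. So $\E$ is compact on $L^2$. Moreover
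\begin{equation}\label{comm}
(N_\gamma-N)\xi=(\E\xi)'=\gamma'\,\E(\xi'/\gamma')+\gamma'\,[\Hi,1/\gamma']\,\xi' .
\end{equation}
The commutator is compact on $H^j$ for $0\leq j\leq k-1$, because $1/\gamma'$ is a limit in $H^k$ of trigonometric polynomials, whose commutators have finite rank. By induction, $\E$ is compact on $H^j$ for $j\leq k$. Hence $N+N_\gamma$ is a compact perturbation of the isomorphism $2N$. It is injective because $\int\xi(N+N_\gamma)\xi$ is a sum of two Dirichlet integrals. This proves the first statement.

For the sequence $\gamma_j$, the kernels converge uniformly away from the diagonal. The uniform bound and Schur's test give convergence of the operators $\E$ in norm on $L^2$. The second statement now follows from \eqref{comm}.
\end{proof}

\begin{proposition}\label{pair}
For each $\gamma\in\G$ there is exactly one minimizing pair with $\langle v\rangle=0$. The other minimizing pairs are obtained by adding a common constant. They are the harmonic admissible pairs with traces in $H^1$ that satisfy
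\begin{equation}\label{match}
\gamma'\cdot(\alpha+Nu)\circ\gamma=\alpha-Nv .
\end{equation}
If $\log\gamma'\in H^k$, the traces are in $H^k$. The normalized trace $v\in\dot H^1$ is bounded on bounded subsets of $\G$ and depends continuously on $\log\gamma'\in H^1$.
\end{proposition}

\begin{proof}
For an admissible pair, \eqref{match} reads
\[
(N+N_\gamma)v=N_\gamma\log\gamma'+\alpha(1-\gamma').
\]
By Lemma \ref{op}, it has a unique solution of mean zero, with the stated regularity. The same lemma and subsequential compactness show that $(N+N_\gamma)^{-1}:\dot H^0\to\dot H^1$ is uniformly bounded on bounded sets, which gives the boundedness and continuity of $v$. Extend $u$ and $v$ harmonically. Any other admissible pair is $(u+\xi,v+\eta)$ with $\xi\circ\gamma=\eta$ on the circle. By Green's formula and \eqref{match} the linear terms cancel, and
\[
J_\alpha(u+\xi,v+\eta)=J_\alpha(u,v)+\frac1\pi\bigl(D(\xi)+D(\eta)\bigr).\qedhere
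\]
\end{proof}

\subsection{Relation with the welding maps}

\begin{proposition}\label{weld}
Let $\gamma$ be smooth. A minimizing pair is
\begin{align*}
u(w)&=\log|f'(w)|+(\alpha-1)\log|f(w)/w|,\\
v(1/\bar\zeta)&=\log|g'(\zeta)|+(\alpha-1)\log|g(\zeta)/\zeta| .
\end{align*}
Both sides of \eqref{match} equal the derivative of the tangent angle of the curve $\sigma\mapsto g(e^{i\sigma})^\alpha$. Furthermore $K\geq0$ and
\begin{equation}\label{LK}
L_\alpha=L_1+2(1-\alpha^2)K .
\end{equation}
\end{proposition}

\begin{proof}
The pair is harmonic. It is admissible because $|f'|\gamma'=|g'|$ and $|f|=|g|$ at corresponding boundary points. The derivative of the tangent angle is
\[
\re\Bigl(1+\frac{\zeta g''}{g'}+(\alpha-1)\frac{\zeta g'}g\Bigr)=\alpha-Nv,\qquad\zeta=e^{i\sigma}.
\]
The same curve is $f(e^{i\gamma(\sigma)})^\alpha$, and computing the derivative from this expression gives the left side of \eqref{match}. So the pair is minimizing. It is affine in $\alpha$ and stationary for $J_\alpha$, whence
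\[
\frac{dL_\alpha}{d\alpha}=\frac2\pi\int(u-v)=4\bigl(u(0)-v(0)\bigr)=-4\alpha K .
\]
This gives \eqref{LK}. As a minimum of affine functions of $\alpha$, $L_\alpha$ is concave in $\alpha$, so $K\geq0$.
\end{proof}

In particular
\[
L_1=\frac1\pi\iint_\D\Bigl|\frac{f''}{f'}\Bigr|^2+\frac1\pi\iint_{\D^*}\Bigl|\frac{g''}{g'}\Bigr|^2+4\log\Bigl|\frac{f'(0)}{g'(\infty)}\Bigr|,
\]
which is the Loewner energy of the welded curve \cite{W}.

We recall two facts from \cite{OPS}. The quantity $D(u)+2\int u$ is invariant under $u\mapsto u\circ\mu+\log|\mu'|$, for every automorphism $\mu$ of $\D$. Also the Lebedev--Milin inequality
\[
\log\langle e^u\rangle\leq\langle u\rangle+D(u)/4\pi
\]
holds, with equality only if $u-\log|\mu'|$ is constant for some such $\mu$.

\begin{lemma}\label{props}
I. $L_1(\mu\circ\gamma)=L_1(\gamma)$ for $\mu\in\Mob$.

II. $L_\alpha\geq0$ for $0\leq\alpha\leq1$, and $L_1(\gamma)=0$ if and only if $\gamma\in\Mob$.

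III. If a bounded sequence $\gamma_j$ converges to $\gamma$ in $C^1$, then $L_\alpha(\gamma)\leq\liminf L_\alpha(\gamma_j)$.
\end{lemma}

\begin{proof}
The pair $(u,v)$ is admissible for $\mu\circ\gamma$ exactly when $(u\circ\mu+\log|\mu'|,v)$ is admissible for $\gamma$. This proves I.

For an admissible pair, $\langle e^u\rangle=\langle e^v\rangle\geq e^{\langle v\rangle}$. The Lebedev--Milin inequality gives $J_1\geq D(v)/\pi\geq0$, and $J_\alpha=\alpha J_1+(1-\alpha)J_0\geq0$. If $J_1=0$, then $v$ and $u-\log|\mu'|$ are constant for some $\mu$. So $\mu\circ\gamma$ has constant derivative and $\gamma\in\Mob$. The converse follows from I.

For III, the traces of the normalized minimizing pairs are bounded in $H^1$. Along a subsequence they converge uniformly and in $H^{1/2}$. The limit is admissible for $\gamma$, and the values of $J_\alpha$ converge.
\end{proof}

\section{The replica wormhole equation for $n>1$}

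\subsection{The action}
The map $M(\zeta)=(B\zeta-1)/(B-\zeta)$ preserves $\D^*$ and sends $B$ to $\infty$. Define $h\in\Mob$ by $e^{ih(\tau)}=M(e^{i\tau})$ and $h(0)=0$. It is an odd function. If $f,g$ are the welding maps of $\gamma=\theta\circ h^{-1}$, then the map in \eqref{eq} is $F=g\circ M$. We define
\[
\A_\alpha(\theta)=\frac{S_\alpha(\theta)}{2\pi\kappa}+L_\alpha(\theta\circ h^{-1}).
\]
For central charge $c$, the total action given by equations (7), (12) and (13) of \cite{M} is $\frac{cn}{24}\A_{1/n}$, up to terms independent of $\theta$. We use this only to interpret the results.

For $\theta\in\G$, let $(u,v)$ be the minimizing pair of $\gamma=\theta\circ h^{-1}$ and put
\begin{equation}\label{lo}
\begin{aligned}
\ell&=v\circ h+\log h'=u\circ\theta+\vp,\\
\omega&=h'\cdot(\alpha-Nv)\circ h=\theta'\cdot(\alpha+Nu)\circ\theta .
\end{aligned}
\end{equation}
Both $\ell'$ and $\omega$ are in $L^2$. If $\theta$ is smooth and $z(\tau)=F(e^{i\tau})^\alpha$, Proposition \ref{weld} gives $z''/z'=\ell'+i\omega$. Hence $\im\{z,\tau\}=\omega'-\ell'\omega$, and \eqref{eq} becomes
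\begin{equation}\label{weak}
q'=-2\kappa(\omega'-\ell'\omega).
\end{equation}
In the sense of distributions, this equation is meaningful for every $\theta\in\G$.

\subsection{The variation of the action}
For $\alpha=1$ the variation of the matter term below is a form of the variational formula of \cite{TT}.

\begin{proposition}\label{EL}
Every minimizer of $\A_\alpha$ on $\G$ satisfies \eqref{weak}.
\end{proposition}

\begin{proof}
Let $X$ be smooth and periodic, and let $\chi_t(\tau)=\tau+tX(\tau)$. Changing variables before differentiating, we obtain
\[
\frac d{dt}\Bigr|_{t=0}S_\alpha(\theta\circ\chi_t)=\int\bigl((\vp'^2-\alpha^2\theta'^2)X'+2\vp'X''\bigr)=2\int q'X .
\]
Let $\psi_t=h\circ\chi_t\circ h^{-1}$, with initial velocity $Y=(h'X)\circ h^{-1}$. Let $v_t$ be the harmonic extension of $v\circ\psi_t+\log\psi_t'$. The pair $(u,v_t)$ is admissible for $\theta\circ\chi_t\circ h^{-1}$. The trace of $v_t$ is continuous in $t$ with values in $H^1$. It is differentiable at $t=0$ with values in $L^2$, with derivative $Yv'+Y'$. Since $D(v_t)-D(v)=\int(v_t-v)N(v_t+v)$, we get
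\[
\frac d{dt}\Bigr|_{t=0}J_\alpha(u,v_t)=\frac2\pi\int(Yv'+Y')(Nv-\alpha)=-\frac2\pi\int(X\ell'+X')\,\omega .
\]
The function $S_\alpha(\theta\circ\chi_t)/2\pi\kappa+J_\alpha(u,v_t)$ is at least $\A_\alpha(\theta\circ\chi_t)$, with equality at $t=0$. So it has a minimum at $t=0$, and the vanishing of its derivative is \eqref{weak}.
\end{proof}

\begin{proposition}\label{reg}
Let $\alpha>0$. If $\theta\in\G$ and $q'+2\kappa(\omega'-\ell'\omega)$ is constant, then $\theta$ is smooth and solves \eqref{eq}.
\end{proposition}

\begin{proof}
Since $\omega\in L^2$ and $\ell'\omega\in L^1$, we have $q\in L^2$, and so $\vp\in H^2$. Suppose that $\vp\in H^k$ with $k\geq2$. By Proposition \ref{pair}, $\ell'$ and $\omega$ lie in the algebra $H^{k-1}$. So does $q$, and \eqref{q} gives $\vp\in H^{k+1}$. Thus $\theta$ is smooth.

To see that the constant is zero, integrate against $1/\theta'$. By \eqref{q}, the function $q'/\theta'=(e^{-\vp}\vp'')'+\alpha^2\theta''$ has integral zero. By \eqref{lo},
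\[
\int\frac{\omega'-\ell'\omega}{\theta'}=\int\frac{\omega(\vp'-\ell')}{\theta'}=-\int(\alpha+Nu)u'=0,
\]
because $N\pa$ is skew symmetric.
\end{proof}

\begin{theorem}\label{exist}
For all real $n>1$, $\kappa>0$ and $B>1$, the action $\A_{1/n}$ attains its minimum on $\G$. Every minimizer is a smooth solution of \eqref{eq}.
\end{theorem}

\begin{proof}
We have $S_\alpha=\alpha^2S_1+(1-\alpha^2)\int(\vp'^2+1)$. Lemmas \ref{schw} and \ref{props} therefore give
\[
\A_\alpha(\theta)\geq\frac{1-\alpha^2}{2\pi\kappa}\int\vp'^2 .
\]
Adding a constant to $\theta$ does not change the action, so there is a bounded minimizing sequence. Pass to a subsequence converging in $C^1$. Along it $S_\alpha$ is lower semicontinuous, and so is $L_\alpha$ by Lemma \ref{props}. The limit is a minimizer. Propositions \ref{EL} and \ref{reg} complete the proof.
\end{proof}

\section{Replica symmetry}

\subsection{The action on the $n$-sheeted geometry}
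Let $n\geq2$ be an integer. Before any symmetry is imposed, the bath is the $n$-fold cover of $\D^*$ branched at $B$. Its boundary has length $2\pi n$, and we parametrize it by $t=\tau/n$. For $\theta\in\G$ write $\theta_n(t)=\theta(nt)/n$. The cover is uniformized by $M^{1/n}$, whose boundary angle is $h_n(t)$.

The gravitational region is a smooth hyperbolic disc, attached to the bath by an arbitrary $\Theta\in\G$. There is no conical point. The action, with the Schwarzian term taken over $0\leq\tau\leq2\pi n$, is
\[
\widehat\A(\Theta)=\frac{S_1(\Theta)+2\pi(n^2-1)}{2\pi\kappa n}+L_1(\Theta\circ h_n^{-1}).
\]
It is invariant under $\Theta\mapsto\mu\circ\Theta$ for $\mu\in\Mob$. We call $\Theta$ \emph{replica symmetric} if $\Theta=\mu\circ\theta_n$ for some $\mu\in\Mob$ and $\theta\in\G$.

\begin{lemma}\label{cover}
$\widehat\A(\theta_n)=n\A_{1/n}(\theta)$ for all $\theta\in\G$.
\end{lemma}

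\begin{proof}
Substitution gives $S_1(\theta_n)+2\pi(n^2-1)=n^2S_{1/n}(\theta)$. Let $(u,v)$ be minimizing for $L_{1/n}(\gamma)$, where $\gamma=\theta\circ h^{-1}$. The pair $U(w)=u(w^n)$, $V(w)=v(w^n)$ is harmonic and admissible for $\gamma_n=\theta_n\circ h_n^{-1}$. It satisfies \eqref{match} with $\alpha=1$. Hence $L_1(\gamma_n)=J_1(U,V)=nJ_{1/n}(u,v)$.
\end{proof}

\subsection{Reflection of weldings}
If $\gamma\in\G$ fixes $0$ and $\pi$, let $\gamma^+$ and $\gamma^-$ be the odd maps, commuting with translation by $2\pi$, that agree with $\gamma$ on $[0,\pi]$ and on $[-\pi,0]$ respectively. They belong to $\G$, since even reflection preserves $H^1$.

\begin{proposition}\label{refl}
We have $L_1(\gamma^+)+L_1(\gamma^-)\leq2L_1(\gamma)$, with equality only if $\gamma$ is odd.
\end{proposition}

\begin{proof}
Let $(u,v)$ be minimizing for $\gamma$. Restrict it to the upper, respectively the lower, half disc, and extend it evenly across the real axis. This gives pairs $(u^\pm,v^\pm)$ admissible for $\gamma^\pm$, and
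\[
J_1(u^+,v^+)+J_1(u^-,v^-)=2J_1(u,v).
\]
The inequality follows.

If equality holds, then $(u^+,v^+)$ is minimizing for $\gamma^+$, so it is harmonic. It agrees with $(u,v)$ on a half disc and hence everywhere. Thus the traces of $u$ and $v$ are even. The increasing functions $P(x)=\int_0^xe^u$ and $Q(x)=\int_0^xe^v$ are odd, and admissibility says that $P\circ\gamma=Q$. So $\gamma$ is odd.
\end{proof}

\begin{theorem}\label{sym}
For every integer $n\geq2$ and all $\kappa>0$, $B>1$, the action $\widehat\A$ attains its minimum on $\G$, and
\[
\min\widehat\A=n\min\A_{1/n}.
\]
Every minimizer is replica symmetric. More precisely, it has the form $\mu\circ\theta_n$, where $\mu\in\Mob$ and $\theta$ is an odd minimizer of $\A_{1/n}$.
\end{theorem}

\begin{proof}
By M\"obius invariance we may take a minimizing sequence fixing $0$, $2\pi/3$ and $4\pi/3$. It is bounded by Lemmas \ref{schw} and \ref{props}. A minimizer exists as in Theorem \ref{exist}.

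Let $\Theta$ be any minimizer, and let $\mu\in\Mob$ be such that $\Psi=\mu\circ\Theta$ fixes $0$ and $\pi$. Since $h_n$ is odd, $\Psi^\pm\circ h_n^{-1}=(\Psi\circ h_n^{-1})^\pm$. Also $S_1(\Psi^+)+S_1(\Psi^-)=2S_1(\Psi)$. Proposition \ref{refl} gives
\[
\widehat\A(\Psi^+)+\widehat\A(\Psi^-)\leq2\widehat\A(\Psi).
\]
Minimality forces equality, so $\Psi$ is odd. Therefore $\Theta$ conjugates the reflection $t\mapsto-t$ to the boundary map of a hyperbolic reflection of $\D$.

The functionals $S_1$ and $L_1$ are invariant under translations on both sides, and $h_n(t+\pi j/n)-\pi j/n$ is odd for every $j\in\Z$. So the same argument applies to each reflection $t\mapsto2\pi j/n-t$. These reflections generate a dihedral group of order $2n$, which $\Theta$ conjugates to a finite group of hyperbolic isometries. That group has a fixed point in $\D$.

After composing $\Theta$ with an element of $\Mob$, we may assume that the fixed point is the origin and that $\Theta(0)=0$. Then $\Theta$ is odd. It conjugates the rotation through $2\pi/n$ to a rotation, whose angle is again $2\pi/n$ by invariance of the rotation number. Thus $\Theta=\theta_n$ with $\theta\in\G$ odd. Lemma \ref{cover} gives the remaining assertions.
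\end{proof}

\section{The replica wormhole equation for $n<1$}

In this section $\alpha>0$ is not an integer. The letter $C$ denotes constants depending only on $\alpha$, $\kappa$ and $B$. For $\alpha>1$ the lower bound used in Theorem \ref{exist} is lost. We take the nonconstant part of $q$ as the unknown and look for a fixed point.

\subsection{The Schwarzian derivative as a coordinate}
We need the following part of Floquet theory \cite[Section 12]{We}. For a real periodic $p\in L^2$, there is exactly one $\lambda\in\R$ for which $y''+\frac12(\lambda+p)y=0$ has a nowhere vanishing solution with $|y|$ periodic and with $\arg y$ increasing by $\pi\alpha$ over each period. This solution is unique up to a constant factor.

\begin{lemma}\label{floq}
For each $r\in\dot H^1$ there is exactly one $\theta\in\G$ such that $\theta(0)=0$ and $q=\lambda+r'$ for a constant $\lambda$. With $R=(1+\|r\|_4)^{4/3}$, it satisfies
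\[
\|\vp\|_\infty\leq CR,\qquad\|\vp'\|_2\leq e^{CR}.
\]
The map $r\mapsto\vp$ from $\dot H^1$ to $H^1$ is continuous and compact.
\end{lemma}

\begin{proof}
Normalize the Floquet solution by $\im(\bar yy')=\alpha/2$ and $y(0)>0$, and put $\theta=(2/\alpha)\arg y$. In view of \eqref{hill}, this proves existence and uniqueness.

We claim that $|\lambda|\leq CR^2$. The function $\re y$ has at most $\lceil\alpha\rceil$ zeros in a period. So it has no zero in one of $\lceil\alpha\rceil+1$ disjoint open intervals of equal length. Applying \eqref{sturm} to a fixed bump function on that interval and integrating by parts gives $\lambda\leq C(1+\|r\|_1)$.

For the lower bound, let $\eta$ be $\re y$ restricted to an interval between consecutive zeros and normalized by $\|\eta\|_2=1$. The interval has length at most $2\pi\lceil1/\alpha\rceil$. With $x=\|\eta'\|_2$ we have $\|\eta\|_4\leq(2x)^{1/4}$. The differential equation gives
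\[
-\frac\lambda2=-x^2-\int r\eta\eta'\leq-x^2+C\|r\|_4\,x^{5/4}\leq C\|r\|_4^{8/3}.
\]
This proves the claim.

Put $p=(y'+\frac12ry)/R$. Then
\[
y'=-\frac r2\,y+Rp,\qquad p'=-\frac{2\lambda+r^2}{4R}\,y+\frac r2\,p .
\]
The coefficients have $L^1$ norm at most $CR$. Hence the real matrix that carries solutions from $\tau$ to $\tau+2\pi$ has norm at most $e^{CR}$. It has the eigenvector $(y(\tau),p(\tau))$ with eigenvalue $e^{i\pi\alpha}$, and $\im(\bar yp)=\alpha/2R$. Its off-diagonal entries are therefore
\[
\frac{2R\sin\pi\alpha}\alpha\,|y(\tau)|^2\qquad\text{and}\qquad-\frac{2R\sin\pi\alpha}\alpha\,|p(\tau)|^2 .
\]
So $|y|,|p|\leq e^{CR}$. Since $|y||p|\geq\alpha/2R$, we also have $|y|\geq e^{-CR}$. The estimates follow from $\vp=-2\log|y|$ and $\vp'=r-2R\re(p/y)$.

If $r$ is bounded in $\dot H^1$, then $q$ is bounded in $L^2$, and \eqref{q} bounds $\vp$ in $H^2$. This gives compactness. Continuity follows from compactness and uniqueness.
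\end{proof}

Given $r\in\dot H^1$, take $\theta$ from Lemma \ref{floq} and $\ell,\omega$ from \eqref{lo}. Define $\T r\in\dot H^1$ by
\[
(\T r)''=-2\kappa\bigl(\omega'-\ell'\omega+\langle\ell'\omega\rangle\bigr).
\]
It depends continuously on $(\ell',\omega)\in L^2\times L^2$. By Proposition \ref{pair} and Lemma \ref{floq}, the map $\T:\dot H^1\to\dot H^1$ is continuous and compact. By Proposition \ref{reg}, if $r=s\T r$ with $0<s\leq1$, then $\theta$ is a smooth solution of \eqref{eq} with coupling $s\kappa$.

\subsection{The a priori estimate}
We shall use Makarov's inequality \cite[Theorem 8.9]{P} in the following form. If $\beta$ is holomorphic in $\D$, $\beta(0)=0$ and $(1-|w|^2)|\beta'(w)|\leq1$, then
\begin{equation}\label{mak}
\bigl\langle|\beta(\rho e^{ix})|^4\bigr\rangle\leq2\Bigl(\log\frac1{1-\rho^2}\Bigr)^2,\qquad0<\rho<1 .
\end{equation}

\begin{proposition}\label{apriori}
The solutions of $r=s\T r$, $0\leq s\leq1$, form a bounded subset of $\dot H^1$.
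\end{proposition}

\begin{proof}
Assume $s>0$. Let $z=F(e^{i\tau})^\alpha$ and $T=\{z,\tau\}$, so that $r''=-2s\kappa\im T$ on $\R$. Let $E=1+D(v)$ and $t_0=\min(1,b/2)$. We work in the strip $\tau=x-it$, $0<t\leq t_0$. There $T$ and $z''/z'$ are holomorphic and periodic, and they are smooth up to $\R$.

\emph{Step 1: a bound independent of $\theta$.} In the disc of radius $t$ about $x-it$, the function $F(e^{i\tau})$ is univalent and omits $0$ and $\infty$. The Kraus--Nehari and Koebe inequalities bound its Schwarzian derivative at the center by $6/t^2$, and its logarithmic derivative by $4/t$. Since
\[
T=\{F(e^{i\tau}),\tau\}+\tfrac12(1-\alpha^2)\bigl(\pa_\tau\log F(e^{i\tau})\bigr)^2,
\]
we get $|T|\leq C/t^2$. Write $T=\sum_mT_me^{-im\tau}$. Integration along $t=t_0$ gives $|T_m|\leq Ce^{-|m|t_0}$ for $m\leq0$. Put
\[
\beta(w)=\sum_{m\geq1}\beta_mw^m,\qquad\beta_m=T_m/m^2 .
\]
Then $r-2s\kappa\im\beta(e^{-i\tau})$ is bounded by $C$ on $\R$. Also $|(w\pa_w)^2\beta|\leq C(1-|w|)^{-2}$ near the circle, and hence in $\D$ by the maximum principle. Integrating once gives $(1-|w|^2)|\beta'|\leq C$.

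\emph{Step 2: a logarithmic bound in terms of $E$.} By Proposition \ref{weld}, $\log|z'|$ differs in the strip from $v\bigl(1/\overline{M(e^{i\tau})}\bigr)$ by a fixed smooth function and a constant. By conformal invariance of the Dirichlet integral, the integral of $|z''/z'|^2$ over one period of the strip is at most $CE$. Let $c_m$ and $d_m$ be the coefficients of $e^{-im\tau}$ in $z''/z'$ and $(z''/z')^2$. Since $\int_0^{t_0}e^{-2mt}\,dt\geq1/(Cm)$ for $m\geq1$, we obtain
\[
\sum_{m\geq1}\frac{|c_m|^2}m\leq CE,\qquad|d_m|\leq CEm\quad(m\geq1).
\]
As $T_m=-imc_m-\frac12d_m$, it follows that $\sum m^{3/4}|\beta_m|^2\leq CE^2$. The embedding $H^{1/4}\subset L^4$ and the inequality $1-\rho^m\leq(m(1-\rho))^{1/8}$ now give
\[
\|\beta(e^{ix})-\beta(\rho e^{ix})\|_4^2\leq C(1-\rho)^{1/4}E^2 .
\]
Choose $1-\rho=(2E)^{-8}$ and apply \eqref{mak} and Step 1. This yields
\begin{equation}\label{log}
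\|r\|_4^2\leq C(1+\log E).
\end{equation}

\emph{Step 3: a bound for $E$.} Let $\gamma=\theta\circ h^{-1}$ and normalize $\langle v\rangle=0$, so that $\|v\|_2^2\leq D(v)$. Admissibility gives
\[
\int(u-v)=\int v(\gamma'-1)-\int\gamma'\log\gamma' .
\]
Compare $(u,v)$ with the admissible pair formed by $0$ and the harmonic extension of $\log\gamma'$. By the Cauchy--Schwarz inequality and Lemma \ref{floq},
\[
E\leq C\bigl(1+\|\gamma'\|_\infty+\|\log\gamma'\|_{H^1}\bigr)^2\leq e^{CR}.
\]

Substituting in \eqref{log}, we find $\|r\|_4^2\leq C(1+\|r\|_4)^{4/3}$. Hence $\|r\|_4\leq C$. By Lemma \ref{floq}, $\theta$ lies in a bounded subset of $\G$. By Proposition \ref{pair}, $\ell'$ and $\omega$ are bounded in $L^2$, and so $r=s\T r$ is bounded in $\dot H^1$.
\end{proof}

The Leray--Schauder theorem \cite[Theorem 11.3]{GT} states that a continuous compact self-map of a Banach space has a fixed point if the bound in Proposition \ref{apriori} holds. For $n=1$, the identity solves \eqref{eq}. We have proved:

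\begin{theorem}\label{small}
For all $\kappa>0$, $B>1$ and all real $n>0$ with $1/n\notin\{2,3,\ldots\}$, equation \eqref{eq} has a smooth solution.
\end{theorem}

\section{The limit $n\to1$ and the island formula}

For $n>1$ let $I(n)=n\min\A_{1/n}$. In the saddle point approximation, the contribution of the disc topology to the R\'enyi entropy is $\frac c{24}I(n)/(n-1)$, plus explicit terms that do not depend on $\theta$ \cite{M}. By Theorem \ref{sym}, for integer $n$ this value involves no assumption of symmetry.

For smooth $\theta$, \eqref{LK} gives
\begin{equation}\label{W}
\A_\alpha=\A_1+(1-\alpha^2)W,\qquad W(\theta)=\frac1{2\pi\kappa}\int\theta'^2+2K(\theta\circ h^{-1})>0 .
\end{equation}
Here $\A_1\geq0$, and $\A_1$ vanishes exactly on $\Mob$. We show in the Appendix that $W$ has a unique minimizer $\theta_*$ on $\Mob$ with $\theta_*(0)=0$. The corresponding automorphism of $\D$ sends $e^{-a}$ to the origin, where $a$ is the unique solution of
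\begin{equation}\label{qes}
2\kappa\sinh a\,\sinh\frac{a-b}2=\sinh\frac{a+b}2,\qquad a>0 .
\end{equation}
This is the quantum extremal surface condition of \cite{AHMST}; see also \cite[(6)]{M}.

\begin{theorem}\label{limit}
The function $I(n)$ is increasing and concave on $(1,\infty)$, and $I(n)/(n-1)$ is nonincreasing. Moreover
\[
\lim_{n\downarrow1}\frac{I(n)}{n-1}=2W(\theta_*).
\]
As $n\downarrow1$, any minimizers of $\A_{1/n}$ normalized by $\theta(0)=0$ converge to $\theta_*$ in $C^1$.
\end{theorem}

\begin{proof}
Minimizers are smooth, so $I(n)$ is the minimum over smooth $\theta$ of $n\A_1+(n-1/n)W$. Each of these functions of $n$ is increasing and concave, and hence so is $I$. Testing with $\theta_*$ gives $0\leq I(n)\leq(n-1/n)W(\theta_*)$. Thus $I(n)\to0$ as $n\downarrow1$, and concavity shows that $I(n)/(n-1)$ is nonincreasing.

Let $\theta^j$ be normalized minimizers for $n_j\downarrow1$. By \eqref{W},
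\begin{gather*}
W(\theta^j)\leq\frac{I(n_j)}{n_j-1/n_j}\leq W(\theta_*),\\
\A_1(\theta^j)\leq(1-n_j^{-2})W(\theta_*).
\end{gather*}
Since $\int\vp'^2\leq S_1+\int\theta'^2$ and $K,L_1\geq0$, the sequence is bounded in $\G$. Let $\theta$ be the $C^1$ limit of a subsequence. Lemma \ref{props} gives $L_1(\theta\circ h^{-1})=0$, so $\theta\in\Mob$. By the continuity of $K$, we have $W(\theta)=\lim W(\theta^j)\leq W(\theta_*)$ along the subsequence. Hence $\theta=\theta_*$. Both limits follow.
\end{proof}

The monotonicity and concavity in Theorem \ref{limit} are the properties that $-\log\operatorname{Tr}\rho^n$ has for a density matrix $\rho$. The limit $\frac c{12}W(\theta_*)$ of the entropy is the island formula, up to the terms independent of $\theta$.

\begin{remark}
We have not proved that the solution of \eqref{eq} is unique, or that $I(n)$ is analytic in $n$. Theorem \ref{sym} concerns the minimizers in the disc topology, and does not exclude nonsymmetric critical points of larger action. The values $n=\frac12,\frac13,\ldots$ are not covered, because the Floquet multipliers in Lemma \ref{floq} are then real. The two-interval geometry of \cite[Section 5]{AHMST}, which has two conical points, is not treated here.
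\end{remark}

\appendix
\section{The action of M\"obius transformations}

Let $e^{i\theta}$ be a unimodular multiple of $(e^{i\tau}-A)/(1-\bar Ae^{i\tau})$, where $|A|<1$. Then
\[
\int\theta'^2=2\pi\,\frac{1+|A|^2}{1-|A|^2}.
\]
The welding is solved by $F(\zeta)=(\zeta-A)/(\zeta-B)$. This gives
\[
|f'(0)|=\frac{1-|A|^2}{|B-A|},\qquad|g'(\infty)|=\frac{|B-A|}{B^2-1},
\]
and therefore
\[
W=\frac1\kappa\,\frac{1+|A|^2}{1-|A|^2}+2\log\frac{|B-A|^2}{(1-|A|^2)(B^2-1)} .
\]
For fixed $|A|>0$, the minimum is attained only at $A=|A|$. With $A=e^{-a}$,
\[
W=\frac{\coth a}\kappa+2\log\frac{\sinh^2\frac12(a+b)}{\sinh a\,\sinh b}.
\]
After multiplication by $c/12$, the first term is the dilaton at the conical point. The second is the entanglement entropy of the interval, up to a term independent of $a$. Differentiating,
\[
\sinh^2a\,\frac{dW}{da}=\frac{2\sinh a\,\sinh\frac12(a-b)}{\sinh\frac12(a+b)}-\frac1\kappa .
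\]
The right side is negative for $a\leq b$ and increases strictly to $+\infty$ for $a>b$. So $W$ has exactly one minimum point for $0<a\leq\infty$, and it is the solution of \eqref{qes}.

\end{document}
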